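\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Ratios of digit sums in two bases]{A short proof of Jelinek's theorem on ratios of digit sums in two bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2026 Jelinek proved that, for multiplicatively independent bases $p$ and $q$, the ratio of digit sums $s_p(n)/s_q(n)$ takes each positive rational value infinitely often, and he bounded the number of solutions from below. We give a short, self-contained proof of both statements, with no loss in the exponent. The new ingredient is an explicit family of integers $Ap^i-Bq^j$ whose two digit sums can be adjusted independently. It removes the need for the subspace theorem and for Gowers norms. The only Diophantine input is the irrationality of $\log p/\log q$.
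\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

For a base $g\geq2$, write the expansion of an integer $n\geq0$ and its sum of digits as
\[
 n=\sum_{i\geq0}\delta_i(n)g^i,\qquad s_g(n)=\sum_{i\geq0}\delta_i(n),\qquad \delta_i(n)\in\{0,\dots,g-1\}.
\]
Two bases $p$ and $q$ are multiplicatively independent if $\log p/\log q$ is irrational. Expansions in such bases are expected to be unrelated, a principle which also underlies the conjectures of Furstenberg \cite{Furstenberg}. For almost all $n$ we have $s_g(n)\sim\frac{g-1}{2}\log_g n$, so $s_p(n)/s_q(n)$ is usually close to one particular irrational number. The integers at which this ratio has a given rational value are therefore rare.

In 2017 Deshouillers, Habsieger, Laishram and Landreau \cite{DHLL} found many $n$ for which $|s_3(n)-s_2(n)|$ is well below its usual size. In 2019 de la Bret\`eche, Stoll and Tenenbaum \cite{BST} showed that every positive real number is a limit point of $s_p(n)/s_q(n)$ when $p$ and $q$ are multiplicatively independent. Exact equality was first reached by Spiegelhofer \cite{Spiegelhofer}.

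\begin{theorem}[Spiegelhofer, 2023]
For every $\varepsilon>0$,
\[
 \#\{n\leq N: s_2(n)=s_3(n)\}\gg N^{\log 3/\log 4-\varepsilon}.
\]
\end{theorem}

In 2025 Drmota and Spiegelhofer \cite{DS} obtained every positive rational ratio for the bases $2$ and $3$. Jelinek \cite[Theorem~1.3]{Jelinek} then settled the general case, using the $p$-adic subspace theorem, an iterated van der Corput inequality and a Gowers norm estimate. The purpose of this paper is to give an elementary proof of his theorem, in the following form.

\begin{theorem}[Jelinek, 2026]\label{thm_indep}
Let $p,q\geq2$ be multiplicatively independent integers and let $r\in\QQ^+$. Then $s_p(n)/s_q(n)=r$ for infinitely many $n$. More precisely, put
\[
 \rho=\frac{(p-1)\log q}{2r\log p},\qquad Z(z)=1+z+\dots+z^{q-1},\qquad \beta=\inf_{z>0}\log_q\frac{Z(z)}{z^{\rho}}.
\]
If $\rho<q-1$, then $\beta>0$, and for every $\varepsilon>0$ and all sufficiently large $N$,
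\begin{equation}\label{eq_count}
 \#\Bigl\{1<n\leq N:\frac{s_p(n)}{s_q(n)}=r\Bigr\}\geq N^{\beta-\varepsilon}.
\end{equation}
\end{theorem}

\begin{remark}
The exponent in \cite{Jelinek} is the growth exponent of the number of $n\leq N$ with $s_q(n)=k$, where $k=\rho\log_qN+O(1)$. For each fixed $z>0$ this number is at most
\[
 z^{-k}Z(z)^{\lfloor\log_qN\rfloor+1}\ll_z N^{\log_q(Z(z)/z^\rho)}.
\]
So that exponent is at most $\beta$, and \eqref{eq_count} implies Jelinek's bound. His statement assumes $\rho>(q-1)/2$, while his Section~7 works with $\rho<(q-1)/2$. Theorem~\ref{thm_indep} covers both ranges. The condition $\rho<q-1$ loses nothing: $\rho$ is irrational, and for $\rho>q-1$ the set defining his exponent is empty once $N$ is large.
\end{remark}

For completeness we also prove the easier companion result \cite[Theorem~1.5]{Jelinek} on dependent bases, with an explicit exponent.

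\begin{theorem}[Jelinek, 2026]\label{thm_dep}
Let $p=g^k$ and $q=g^m$, where $g\geq2$ and $k\neq m$ are coprime positive integers. A rational number $r$ is a value of $s_p(n)/s_q(n)$ if and only if $g^{1-m}\leq r\leq g^{k-1}$. In that case it is attained by $\gg N^{1/(km)}$ integers $n\leq N$, for large $N$.
\end{theorem}

\subsection{Notation}
Except in Section~\ref{sec_dep}, the bases $p,q\geq2$ are fixed and multiplicatively independent. They need not be prime or coprime. We put
\[
 d=(p-1)(q-1).
\]
For an integer $x\geq1$, we let $\nu_g(x)$ be the largest $i$ with $g^i\mid x$. For an interval $I$ we write $s_g^I(n)=\sum_{i\in I}\delta_i(n)$. As usual, $\e(x)=\exp(2\pi\mathrm{i}x)$, the fractional part of $x$ is $\{x\}$, and $\|x\|=\min(\{x\},1-\{x\})$. Implied constants may depend on the bases and on $r$. Any further dependence is shown by a subscript.

\section{Structure of this paper}

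Theorem~\ref{thm_indep} rests on the two propositions stated below. After two lemmas in Section~\ref{sec_prelim}, we prove these propositions in Sections~\ref{sec_corr} and~\ref{sec_conc} and deduce the theorem in Section~\ref{sec_indep}. Section~\ref{sec_dep}, on Theorem~\ref{thm_dep}, can be read on its own. Apart from elementary probability and analysis, we use only Weyl's theorem that the multiples of an irrational number are uniformly distributed modulo $1$.

\subsection{Overview of the proof of Theorem~\ref{thm_indep}}

We fix a target $(k_1,k_2)$ with $k_1/k_2=r$ and reach it in two steps.
\begin{enumerate}
 \item We choose a random $n$ which ends in many zeros in both bases. Its digits in base $q$ are biased so that $(s_p(n),s_q(n))$ is near the target.
 \item We fill the zeros with a small integer $t$ whose two digit sums are exactly the missing amounts.
\end{enumerate}

The plan of coming close and then adding a prepared shift is due to Spiegelhofer \cite{Spiegelhofer}, and is also followed in \cite{Jelinek}. The shifts in those papers repair only errors of size about $\sqrt{\log N}$ which are divisible by a large modulus. This is why they need sharp concentration and equidistribution of digit sums in residue classes. Our shifts repair all errors up to a small multiple of $\log N$, in both bases at once, subject only to a fixed congruence condition.

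\begin{proposition}[Exact correction]\label{prop_corr}
There is an integer $C=C(p,q)\geq1$ such that for every integer $J\geq1$ there are $U,V=O(J)$ with the following property. Whenever
\[
 (p-1)\mid u,\qquad (q-1)\mid v,\qquad |u-U|\leq J,\qquad |v-V|\leq J,
\]
some integer $0<t<2^{CJ}$ satisfies $s_p(t)=u$ and $s_q(t)=v$.
\end{proposition}

\begin{remark}
The idea is easiest to see in bases $2$ and $3$. As long as $3^j\leq2^k$, the integer $t=(2^k-1)3^j-1$ satisfies
\[
 s_2(t)=k-1,\qquad s_3(t)=s_3(2^k-2)+2j.
\]
One digit sum stays fixed while the other runs through a progression. For $k=7$ we get $126$, $380$, $1142$, $3428$, $10286$, with binary digit sum $6$ and ternary digit sums $4,6,8,10,12$.
\end{remark}

With this much room for error, the first step needs only a weak law of large numbers, with no rate of convergence and no information on the joint distribution.

\begin{proposition}[Concentration]\label{prop_conc}
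Fix $\kappa>0$. For each large integer $L$, let $M,K$ be positive integers with $M^2\leq q^K<q^L$. Let $\xi_K,\dots,\xi_{L-1}$ be independent, identically distributed digits in $\{0,\dots,q-1\}$ with mean $\mu$, which take each of the values $0$ and $1$ with probability at least $\kappa$. Their law may depend on $L$. Put
\[
 X=\sum_{K\leq j<L}\xi_jq^j,
\]
and, given $X$, choose $n$ uniformly among the multiples of $M$ in $[X,X+q^K)$. Then, as $L\to\infty$,
\[
 \EE\,|s_p(n)-E_p|=o(L)\qquad\text{and}\qquad \EE\,|s_q(n)-E_q|=o(L),
\]
where
\begin{equation}\label{eq_means}
 E_p=\frac{p-1}{2}\bigl(L\log_pq-\nu_p(M)\bigr),\qquad
 E_q=\frac{q-1}{2}\bigl(K-\nu_q(M)\bigr)+\mu(L-K).
\end{equation}
\end{proposition}

\begin{remark}
The principle that a bias in one base is invisible in an independent base goes back to Cassels \cite{Cassels} and Schmidt \cite{Schmidt}. It was applied to ratios of digit sums in \cite{BST}, where Baker's theorem provides an error term. That paper is the closest precedent for Proposition~\ref{prop_conc}. Averaging over the rotation by $\log p/\log q$, as we do in Section~\ref{sec_conc}, is also a known device; see for example Hochman \cite{Hochman}.
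\end{remark}

\section{Preliminaries}\label{sec_prelim}

We use freely that $s_g(gx)=s_g(x)$, that $s_g(x)\equiv x\bmod(g-1)$, and that
\begin{equation}\label{eq_add}
 s_g(x+y)=s_g(x)+s_g(y)\qquad\text{if } g^k\mid x\text{ and }0\leq y<g^k.
\end{equation}
The first lemma is the well-known counterpart of \eqref{eq_add} for subtraction. It has been used to control digit sums of polynomial values in a single base, for instance in \cite{HLS,Stoll}.

\begin{lemma}\label{lem_sub}
If $x$ is a positive multiple of $g^k$ and $1\leq y\leq g^k$, then
\begin{equation}\label{eq_sub}
 s_g(x-y)=s_g(x)-s_g(y)+(g-1)\bigl(\nu_g(x)-\nu_g(y)\bigr).
\end{equation}
In particular,
\begin{equation}\label{eq_const}
 s_g\bigl((g^k-1)y\bigr)=k(g-1)\qquad\text{for }1\leq y\leq g^k.
\end{equation}
\end{lemma}

\begin{proof}
The last $k$ digits of $x-1$ equal $g-1$, and $y-1<g^k$. So no borrowing occurs when $y-1$ is subtracted from $x-1$, and $s_g(x-y)=s_g(x-1)-s_g(y-1)$. Now use $s_g(x-1)=s_g(x)-1+(g-1)\nu_g(x)$ and the same formula for $y$. Taking $x=g^ky$ gives \eqref{eq_const}.
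\end{proof}

The second lemma is a finite version of the standard passage from Weyl's criterion to digit frequencies.

\begin{lemma}\label{lem_weyl}
Fix a base $g$. For each large $L$, let $n\geq0$ be a random integer and let $0\leq i_0\leq i_1=O(L)$ be integers. Suppose that for every fixed integer $h\geq1$,
\[
 \sum_{i_0<i\leq i_1}\bigl|\EE\,\e(hn/g^i)\bigr|=o(L).
\]
Then $D=s_g^{[i_0,i_1)}(n)-\frac{g-1}{2}(i_1-i_0)$ satisfies $\EE|D|=o(L)$.
\end{lemma}

\begin{proof}
Fix an integer $T\geq1$. Let $F(x)$ be the average of the first $T$ base $g$ digits of $\{x\}$, minus $(g-1)/2$. For $x=n/g^i$ these digits are $\delta_{i-1}(n),\dots,\delta_{i-T}(n)$, where digits of negative index are zero. Hence
\[
 D=\sum_{i_0<i\leq i_1}F(n/g^i)+O(T).
\]
Under Lebesgue measure the digits of $x\in[0,1)$ are independent and uniform, so $\int_0^1|F|\leq(\int_0^1F^2)^{1/2}\leq g/\sqrt T$. Since $|F|$ is a periodic step function, there is a real trigonometric polynomial $P\geq|F|$ with constant term at most $2g/\sqrt T$. Applying the hypothesis to the finitely many other terms of $P$, we get
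\[
 \EE|D|\leq\sum_{i_0<i\leq i_1}\EE\,P(n/g^i)+O(T)\leq\frac{2g}{\sqrt T}(i_1-i_0)+o(L).
\]
As $T$ is arbitrary, the lemma follows.
\end{proof}

\section{Finding the correction $t$}\label{sec_corr}

\begin{proof}[Proof of Proposition~\ref{prop_corr}]
Let $R=C_0J$, where the positive integer $C_0=C_0(p,q)$ is fixed below. Choose, in this order, the least positive integers $k,w,m$ with
\[
 p^k\geq dq^R,\qquad 2^w\geq dp^kq^R,\qquad q^m\geq d(pq)^wp^R.
\]
All three are $O(R)$. Define
\[
 A=d(pq)^w(q^m-1),\qquad B=d(p^k-1),\qquad t_{i,j}=Ap^i-Bq^j\quad(0\leq i,j\leq R).
\]
Each $t_{i,j}$ is a positive multiple of $d$, and $\log t_{i,j}=O(R)$.

The digit sums of the two terms do not depend on $i$ and $j$, in either base. Indeed, $s_p(Ap^i)=s_p(A)$ and $s_q(Bq^j)=s_q(B)$, while \eqref{eq_const} gives $s_q(Ap^i)=m(q-1)$ and $s_p(Bq^j)=k(p-1)$. Since $(pq)^w\mid Ap^i$ and $Bq^j\leq2^w$, we may apply \eqref{eq_sub} in both bases. This yields
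\begin{equation}\label{eq_family}
\begin{aligned}
 s_p(t_{i,j})&=s_p(t_{0,0})+(p-1)\bigl(i-\varphi(j)\bigr),\\
 s_q(t_{i,j})&=s_q(t_{0,0})-(q-1)\bigl(j-\psi(i)\bigr),
\end{aligned}
\end{equation}
where, for all integers $i,j\geq0$, we put
\begin{align*}
 \varphi(j)&=\nu_p(Bq^j)-\nu_p(B)=\nu_p(dq^j)-\nu_p(d),\\
 \psi(i)&=\nu_q(Ap^i)-\nu_q(A)=\nu_q(dp^{w+i})-\nu_q(dp^w).
\end{align*}

We claim that, if $C_0$ is large enough, then for all integers $0\leq x,y\leq2J$ the system
\begin{equation}\label{eq_system}
 i-\varphi(j)=x,\qquad j-\psi(i)=y
\end{equation}
has a solution with $0\leq i,j\leq R$. For coprime bases this is clear, because $\varphi=\psi=0$. In general, let $\ell$ run over primes and put
\[
 \sigma=\min_{\ell\mid p}\frac{\nu_\ell(q)}{\nu_\ell(p)},\qquad \tau=\min_{\ell\mid q}\frac{\nu_\ell(p)}{\nu_\ell(q)}.
\]
Then $p^\sigma\leq q$ and $q^\tau\leq p$. Both inequalities are strict by multiplicative independence, so $\sigma\tau<1$. The functions $\varphi$ and $\psi$ are non-negative and non-decreasing. The formula $\nu_g(n)=\min_{\ell\mid g}\lfloor\nu_\ell(n)/\nu_\ell(g)\rfloor$ shows that
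\[
 \varphi(j)=\sigma j+O(1),\qquad \psi(i)=\tau i+O(1),
\]
with constants independent of $w$, and hence of $C_0$. Thus $H(j)=y+\psi(x+\varphi(j))$ is a non-decreasing integer-valued function with $0\leq H(j)\leq\sigma\tau j+O(J)$.

Let $j\geq0$ be the least integer with $H(j)\leq j$. It exists and is $O(J)$, since $\sigma\tau<1$. In fact $H(j)=j$: this is clear if $j=0$, and otherwise $H(j)\geq H(j-1)>j-1$. So $j$ and $i=x+\varphi(j)=O(J)$ solve \eqref{eq_system}. These bounds do not depend on $C_0$, so we can fix $C_0$ such that $i,j\leq R$. The claim is proved.

Finally, set $U=s_p(t_{0,0})+(p-1)J$ and $V=s_q(t_{0,0})-(q-1)J$. Both are $O(J)$, and $d\mid t_{0,0}$ implies $(p-1)\mid U$ and $(q-1)\mid V$. Given $u$ and $v$ as in the proposition, solve \eqref{eq_system} with
\[
 x=J+\frac{u-U}{p-1},\qquad y=J-\frac{v-V}{q-1}.
\]
By \eqref{eq_family}, the integer $t=t_{i,j}$ has $s_p(t)=u$ and $s_q(t)=v$. Also $t<2^{CJ}$ for a suitable $C$, because $\log t=O(J)$.
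\end{proof}

\section{Concentration along the multiples of $M$}\label{sec_conc}

\begin{proof}[Proof of Proposition~\ref{prop_conc}]
We show that, for every fixed integer $h\geq1$,
\begin{align}
 \sum_{i>\nu_g(M),\ g^i\leq q^K}\bigl|\EE\,\e(hn/g^i)\bigr|&=O_h(1)\qquad\text{for }g\in\{p,q\},\label{eq_low}\\
 \sum_{q^K<p^i\leq q^L}\bigl|\EE\,\e(hn/p^i)\bigr|&=o(L).\label{eq_high}
\end{align}
These two bounds suffice. Note that $n<q^L$ and that the last $\nu_g(M)$ digits of $n$ in base $g$ vanish. In base $p$, apply Lemma~\ref{lem_weyl} with $i_0=\nu_p(M)$ and $i_1=\lfloor L\log_pq\rfloor$, which leaves out at most one non-zero digit. In base $q$, apply it with $i_0=\nu_q(M)$ and $i_1=K$. The higher digits in base $q$ are the $\xi_j$, whose sum has mean $\mu(L-K)$ and variance $O(L)$.

\smallskip
\emph{Proof of \eqref{eq_low}.}
Write $M=g^{i_0}M'$ with $g\nmid M'$, and take a prime $\ell$ with $\nu_\ell(M')<\nu_\ell(g)$. If $i>i_0$ and $g^i\mid hM$, then $\ell^{i-i_0}\mid h$. So there are only $O_h(1)$ such indices, and we bound their terms by $1$.

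For the other indices we have $\|hM/g^i\|\geq g^{-i}$, and $\|hM/g^i\|=hM/g^i$ as soon as $g^i\geq2hM$. Given $X$, the integer $n$ is uniform on a progression with difference $M$ and at least $q^K/(2M)$ terms. Summing a geometric series gives
\[
 \bigl|\EE\,\e(hn/g^i)\bigr|\leq\frac{M}{q^K\|hM/g^i\|}.
\]
As $M^2\leq q^K$, these indices contribute at most
\[
 \frac{M}{q^K}\Biggl(\sum_{g^i<2hM}g^i+\sum_{g^i\leq q^K}\frac{g^i}{hM}\Biggr)\leq4h+2.
\]

\smallskip
\emph{Proof of \eqref{eq_high}.}
Replacing $n$ by $X$ changes the $i$-th term by at most $2\pi hq^K/p^i$, and hence the sum by $O_h(1)$. For real $\theta$, the assumption on the digits gives
\[
 |\EE\,\e(\theta\xi_j)|\leq\Phi(\theta):=1-2\kappa+\kappa\,|1+\e(\theta)|.
\]
The function $\Phi$ is continuous and $1$-periodic, takes values in $[0,1]$, and equals $1$ only at the integers. Fix an integer $T\geq1$ and put
\[
 \alpha=\log_qp,\qquad G_T(y)=\prod_{m=0}^{T-1}\Phi\bigl(hq^{m+y}\bigr)\quad(0\leq y\leq1).
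\]
If $K<i\alpha\leq L-T$, then the indices $j=\lceil i\alpha\rceil+m$ with $0\leq m<T$ lie in $[K,L)$ and satisfy $q^j/p^i=q^{m+\{-i\alpha\}}$. Since the $\xi_j$ are independent, it follows that
\[
 \bigl|\EE\,\e(hX/p^i)\bigr|\leq\prod_{K\leq j<L}\Phi(hq^j/p^i)\leq G_T(\{-i\alpha\}).
\]
Only $O(T)$ other indices $i$ occur in \eqref{eq_high}. As $\alpha$ is irrational, Weyl's theorem bounds the sum in \eqref{eq_high} by
\[
 \sum_{1\leq i\leq L/\alpha}G_T(\{-i\alpha\})+O_h(T)=\frac L\alpha\int_0^1G_T(y)\,\mathrm{d}y+o(L).
\]

It remains to show that the integral tends to $0$ as $T\to\infty$. For all but countably many $y$, the number $\theta=hq^y$ is irrational. Then $\|q^m\theta\|\geq1/(2q)$ for infinitely many $m$, because $0<\|x\|<1/(2q)$ implies $\|qx\|=q\|x\|$. For these $m$ the factor $\Phi(q^m\theta)$ is bounded away from $1$, so $G_T(y)\to0$. Dominated convergence completes the proof.
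\end{proof}

\section{Proof of Theorem~\ref{thm_indep}}\label{sec_indep}

\begin{proof}[Proof of Theorem~\ref{thm_indep}]
Replacing $(p,q,r)$ by $(q,p,1/r)$ preserves the set of solutions and turns $2\rho/(q-1)$ into its reciprocal. So we may assume $\rho<q-1$ for the qualitative statement too. Then $Z(z)/z^\rho$ exceeds $1$ for all $z>0$, and it tends to infinity as $z\to0$ and as $z\to\infty$. Hence $\beta>0$, and it is enough to prove \eqref{eq_count}.

Let $\eta>0$ be small in terms of $p,q,r,\varepsilon$, and let $N$ be large in terms of $\eta$. Implied constants do not depend on $\eta$. With $C$ from Proposition~\ref{prop_corr}, put
\[
 L=\lfloor\log_qN\rfloor,\qquad J=\lfloor\eta L\rfloor,\qquad M=d(pq)^{CJ},\qquad K=\lceil2\log_qM\rceil,
\]
and let $U,V$ be the numbers which that proposition attaches to $J$. Then $U$, $V$, $K$, $\nu_p(M)$ and $\nu_q(M)$ are all $O(\eta L)$. In particular $K\leq L/2$.

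\smallskip
\emph{The target and the bias.}
Let $E_p$ and $E_q$ be given by \eqref{eq_means}. Since $r$ is rational, we can choose multiples $k_1,k_2$ of $d$ with
\[
 k_1=rk_2,\qquad k_1=E_p+U+O(1).
\]
Then $k_2=\rho L+O(\eta L)$. Define $\mu$ by the equation $k_2=E_q+V$. This gives $\mu=\rho+O(\eta)$, so $\mu$ lies in a compact subinterval of $(0,q-1)$ which depends only on $p,q,r$.

For $z>0$ consider the law
\[
 \PP(\xi_j=c)=\frac{z^c}{Z(z)}\qquad(0\leq c<q).
\]
Its mean is continuous in $z$, tends to $0$ as $z\to0$, and tends to $q-1$ as $z\to\infty$. So the mean equals $\mu$ for some $z$ with $1\ll z\ll1$. For this $z$ the digits $0$ and $1$ have probability $\gg1$. Let $X$ and $n$ be the resulting random integers of Proposition~\ref{prop_conc}.

\smallskip
\emph{The correction.}
Call a possible value of $n$ \emph{good} if $u=k_1-s_p(n)$ and $v=k_2-s_q(n)$ satisfy
\[
 |u-U|\leq J,\qquad |v-V|\leq J.
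\]
By Proposition~\ref{prop_conc} and Markov's inequality, $n$ is good with probability at least $1/2$. Since $d$ divides $n$, $k_1$ and $k_2$, we always have $(p-1)\mid u$ and $(q-1)\mid v$. For each good $n$, Proposition~\ref{prop_corr} therefore provides $0<t<2^{CJ}$ with $s_p(t)=u$ and $s_q(t)=v$. As $(pq)^{CJ}\mid n$, equation \eqref{eq_add} gives
\[
 s_p(n+t)=k_1,\qquad s_q(n+t)=k_2.
\]
Thus $n+t$ is a solution, and it exceeds $1$ because $k_2>1$. We have $n+t<q^L\leq N$, since $n<q^L$, both $n$ and $q^L$ are multiples of $q^{CJ}$, and $t<q^{CJ}$. Distinct good values give distinct solutions, since $M\mid n$ and $t<M$.

\smallskip
\emph{The count.}
A good value $n_0$ determines the value $x=q^K\lfloor n_0/q^K\rfloor$ of $X$, and
\[
 s_q(x)=s_q(n_0)+O(K)=\rho L+O(\eta L).
\]
By the definition of $\beta$,
\[
 \PP(n=n_0)\leq\PP(X=x)=\frac{z^{s_q(x)}}{Z(z)^{L-K}}
 =\Bigl(\frac{z^\rho}{Z(z)}\Bigr)^{L}q^{O(\eta L)}\leq q^{-\beta L+O(\eta L)}.
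\]
The good values have total probability at least $1/2$, so there are at least $\frac12q^{\beta L-O(\eta L)}$ of them. For small $\eta$ and large $N$ this exceeds $N^{\beta-\varepsilon}$.
\end{proof}

\section{Proof of Theorem~\ref{thm_dep}}\label{sec_dep}

Here we follow the construction in \cite[Section~8]{Jelinek} and change only the counting.

\begin{proof}[Proof of Theorem~\ref{thm_dep}]
In terms of the base $g$ digits of $n$,
\[
 s_p(n)=\sum_{i\geq0}\delta_i(n)g^{i\bmod k},\qquad s_q(n)=\sum_{i\geq0}\delta_i(n)g^{i\bmod m}.
\]
Comparing these sums term by term shows that their ratio lies in $[g^{1-m},g^{k-1}]$.

Conversely, let $r$ be a rational number in this interval. Let $I_1$ be the set of positions $i$ with $i\equiv-1\bmod k$ and $m\mid i$, and let $I_2$ be the set of those with $k\mid i$ and $i\equiv-1\bmod m$. These are two distinct residue classes modulo $km$. Suppose that the digits of $n\geq1$ sum to $S_1$ on $I_1$, sum to $S_2$ on $I_2$, and vanish elsewhere. Then $s_p(n)=g^{k-1}S_1+S_2$ and $s_q(n)=S_1+g^{m-1}S_2$, so the ratio is $r$ exactly when
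\[
 (g^{k-1}-r)S_1=(rg^{m-1}-1)S_2.
\]
Both coefficients are non-negative rationals, so this equation has a solution $(a_1,a_2)\neq(0,0)$ in non-negative integers. We assume $a_1\geq a_2$, the other case being symmetric.

Each of $I_1$ and $I_2$ has $L$ positions below $kmL$. For $L\geq a_1$ there are at least $g^{L-a_1}$ ways to fill those of $I_1$ with $a_1\mid S_1$, since $a_1$ of the digits suffice to adjust the residue. For each of these we can fill the positions of $I_2$ so that $S_2=a_2S_1/a_1$, because this integer is at most $S_1\leq(g-1)L$. This gives at least $g^{L-a_1}-1$ positive solutions below $g^{kmL}$. Taking $L=\lfloor(\log_gN)/(km)\rfloor$ proves the theorem.
\end{proof}

\end{document}
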